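\documentclass[reqno,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caJ}{\mathcal{J}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\caU}{\mathcal{U}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\caX}{\mathcal{X}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\bsu}{\boldsymbol{u}}
\newcommand{\bsj}{\boldsymbol{j}}
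\newcommand{\bsH}{\boldsymbol{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\artanh}{artanh}

\title{The minimax error of weak detection in the spiked Wigner model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study tests for a rank-one spike in a Wigner matrix when nothing is known about the direction of the spike. We find the limit of the smallest sum of the Type-I error and the worst-case Type-II error over the whole unit sphere. The result holds for every signal-to-noise ratio and every law of the i.i.d.\ off-diagonal noise, provided that the diagonal noise has finite variance. For skewed noise the formula contains a new term, which is produced by spikes whose signs have a bias of order $N^{-1/4}$. For every $\varepsilon>0$, a polynomial-time test comes within $\varepsilon$ of the limit. A reduction from the planted clique problem gives evidence that the degree of the polynomial cannot be bounded uniformly in the parameters.
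\end{abstract}

\section{Introduction} \label{sec:intro}

A basic task in high-dimensional statistics is to decide whether a noisy data matrix contains a signal of low rank. For symmetric data, the standard model is the spiked Wigner matrix
\begin{equation} \label{eq:model}
M=\sqrt{\lambda}\,\bsx\bsx^T+H,
\end{equation}
where the spike $\bsx\in\R^N$ is a unit vector, $\lambda$ is the signal-to-noise ratio (SNR), and the noise $H$ is symmetric with independent entries of size $N^{-1/2}$. We test $\bsH_0:\lambda=0$ against $\bsH_1:\lambda=\omega$ for a given $\omega>0$. The error of a test is the sum of its Type-I and Type-II errors.

If the off-diagonal entries of $\sqrt N H$ are centered with unit variance and light tails, the largest eigenvalue reveals the spike when $\omega>1$ \cite{BBP,FP}. If they have a regular density $p$ with Fisher information $F$, Perry, Wein, Bandeira, and Moitra \cite{PWBM} showed that applying the score $-p'/p$ to each entry lowers this threshold to $1/F$. Below the threshold one asks for weak detection, that is, for the smallest attainable error. For Gaussian noise and bounded i.i.d.\ priors on the spike, this error was found by El Alaoui, Krzakala, and Jordan \cite{EKJ}.

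Chung and Lee \cite{CL} proposed a test that needs no prior. It is based on a linear spectral statistic (LSS), and their main result \cite[Theorems 3.1 and 3.2]{CL} is that, for $\omega<1$ and for \emph{every} unit vector $\bsx$, its error converges to
\begin{equation} \label{eq:CL}
\erfc\bigg(\frac14\sqrt{\frac{2\omega}{w_2}+\frac{\omega^2}{w_4-1}+\sum_{k\geq3}\frac{\omega^k}{k}}\,\bigg),
\end{equation}
where $w_2=N\E H_{11}^2$ and $w_4=N^2\E H_{12}^4$. This is optimal for Gaussian noise. For other noise they lowered the error by the entrywise transformation. For this they assumed a smooth, positive, symmetric density with all moments, and a delocalized spike with $\|\bsx\|_\infty\leq N^{-\phi}$ for some $\phi>3/8$.

For smooth symmetric noise, the error of the likelihood ratio (LR) test was later computed by Chung, Lee, and Lee \cite{CLL} for the Rademacher prior, and by Choo, Han, and Lee \cite{CHL1} for a class of symmetric priors. The closest work to ours is the recent paper \cite{CHL2} of Choo, Han, and Lee. They attain the LR error in time $O(N^3)$ by adding the entrywise sum of $p''/p$ to the transformed LSS, again for smooth symmetric noise and $\phi>3/8$. Chan and Lee \cite{ChanLee} proved a central limit theorem (CLT) for the transformed LSS under weaker conditions on the noise, for spikes with $\|\bsx\|_\infty=o(N^{-1/4})$ and $\sum_ix_i=O(N^{o(1)})$.

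These improvements give up the guarantee for every spike, and the loss is real. If the score is bounded, the spike $(1,0,\dots,0)^T$ moves one entry of the transformed matrix by $O(N^{-1/2})$, and the transformed tests do not see it. This leaves the question of how far \eqref{eq:CL} can be lowered by a test that works for all spikes.

In this paper, we answer the question by computing the limit of the minimax error (Theorem \ref{thm:main}). The result has the following features.
\begin{itemize}
\item All spikes: The worst case is taken over the whole unit sphere, with no condition on delocalization or on $\sum_ix_i$.
\item All noise laws and all SNRs: The off-diagonal law is arbitrary. It need not have a density, a symmetry, or any moment. The diagonal law only needs a finite variance, and some condition on its tail is necessary.
\item Optimality: The upper and lower bounds match. For i.i.d.\ noise covered by \cite{CL}, the limit is strictly smaller than \eqref{eq:CL} unless the noise is Gaussian.
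\item Skewness: If $\int p'p''/p>0$, the Rademacher prior is not least favorable, and the formula of \cite{CLL,CHL1,CHL2} acquires a correction.
\item Efficiency: The limit is attained up to any $\varepsilon>0$ in polynomial time. Time $O(N^3)$ suffices for spikes with $\|\bsx\|_\infty=o(N^{-1/4})$.
\end{itemize}

We split the sphere at the scale $N^{-1/4}$. A spike with non-negligible mass on larger coordinates is detected reliably by a multiscale test. That test combines diagonal thresholding \cite{JL} with the idea of Alon, Krivelevich, and Sudakov \cite{AKS} of guessing a few planted vertices; related searches were used for sparse principal component analysis in \cite{DKWB,Nov}. For the remaining spikes we use signed cycles \cite{ALR,BM}, an entrywise sum as in \cite{CHL2}, and signed paths. The appearance of paths at a bias of order $N^{-1/4}$ parallels the work of Dey and Wu \cite{DW} on spin glasses in a weak external field. The main analytic step is an expansion of the test statistic that is uniform over these spikes. It shows that their few large coordinates, which need not be negligible, can only help the test up to a small error.

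Section \ref{sec:prelim} defines the model, and Section \ref{sec:main} states the main results. Section \ref{sec:local} treats localized spikes, and Section \ref{sec:ex} gives examples. Section \ref{sec:CLT} contains the limit theorems and the proofs of the main results. Section \ref{sec:conclusion} lists open problems. Auxiliary proofs are in the appendices.

\subsubsection*{Notational remarks}

The letter $C$ and the constants in $O(\cdot)$ may depend on $\omega$, the noise laws, and the parameters of the test statistic, but not on $N$ or $\bsx$. In Section \ref{sec:CLT} and Appendix \ref{app:color} they are also independent of the parameter $\eta$. We write $\one=(1,\dots,1)^T$, $a_+=\max(a,0)$ for a number $a$, and $\erfc(z)=\frac{2}{\sqrt\pi}\int_z^\infty e^{-y^2}\dd y$, with $\erfc(\infty)=0$. Running times count operations on real numbers. Constants and function values determined by the noise laws are available at unit cost.

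\section{Preliminaries} \label{sec:prelim}

We first specify the noise and the notion of error.

\begin{defn}[Noise] \label{defn:noise}
Let $\caP$ and $\caP_d$ be probability measures on $\R$, independent of $N$, with $\int y^2\,\dd\caP_d(y)<\infty$. The matrix $H$ is symmetric, and the variables $\xi_{ij}=\sqrt NH_{ij}$ $(i\leq j)$ are independent, with law $\caP$ for $i<j$ and law $\caP_d$ for $i=j$.
\end{defn}

We do not center or normalize these laws. Set $\Xi=(\xi_{ij})$ and $Y=\sqrt NM$. Then $Y=\Xi$ under $\bsH_0$, while under $\bsH_1$
\[
Y_{ij}=\xi_{ij}+s_{ij},\qquad s_{ij}=\sqrt{\omega N}\,x_ix_j.
\]
We denote the two laws of $Y$ by $\p_0$ and $\p_{\bsx}$. Throughout, $\xi\sim\caP$ and $\xi_d\sim\caP_d$. We abbreviate $\E f(\xi)$ to $\E f$, except that functions with subscript $d$ are evaluated at $\xi_d$.

\begin{defn}[Minimax error]
For a possibly randomized test $\psi(Y)\in\{0,1\}$ and a set $\mathcal S\subset\Sph$, let
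\[
\err(\psi;\mathcal S)=\p_0(\psi=1)+\sup_{\bsx\in\mathcal S}\p_{\bsx}(\psi=0),\qquad
\err_N^*(\omega)=\inf_\psi\err(\psi;\Sph).
\]
\end{defn}

A bound on $\err(\psi;\Sph)$ applies to every random spike that is independent of the noise. We will split the sphere by means of the sets
\begin{equation} \label{eq:D}
\caD_\eta=\Big\{\bsx\in\Sph:\sum_{i:\,|x_i|>\eta N^{-1/4}}x_i^2\leq\eta^2\Big\},\qquad 0<\eta<1.
\end{equation}

The noise enters the answer through the following quantities.

\begin{defn}[Information quantities]
If $\caP$ has a locally absolutely continuous density $p$, let $F=\int(p')^2/p$; otherwise let $F=\infty$. Define $F_d$ from $\caP_d$ and its density $p_d$ in the same way. If $\caP$ has a $C^1$ density $p$ with $p'$ locally absolutely continuous, let $G=\int(p'')^2/p$; otherwise let $G=\infty$. When the corresponding quantities are finite, set
\[
h=-\frac{p'}{p},\qquad h_2=\frac{p''}{p},\qquad h_d=-\frac{p_d'}{p_d},\qquad J=\int\frac{p'p''}{p}=-\E[hh_2].
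\]
We speak of the \emph{regular case} if $\omega F<1$, $G<\infty$, and $F_d<\infty$.
\end{defn}

The derivatives of a density vanish almost everywhere on its zero set, and we set all ratios equal to $0$ there. Note that $F>0$, and that $J=0$ for symmetric noise. Let $\caB$ be the space of $C^3$ functions that are bounded together with their first three derivatives. It is dense in $L^2(\caP)$ and in $L^2(\caP_d)$. The first formula below is classical \cite{Huber}; we prove both in Appendix \ref{app:info}.

\begin{lem} \label{lem:var}
For every $\caP$,
\[
F=\sup\{(\E f')^2:f\in\caB,\ \Var f\leq1\},\qquad G=\sup\{(\E f'')^2:f\in\caB,\ \Var f\leq1\}.
\]
For $f\in\caB$, we have $\E f'=\E[fh]$ if $F<\infty$, and $\E f''=\E[fh_2]$ if $G<\infty$. In particular, $h$ and $h_2$ are centered. The statements on $F$ and $h$ also hold for $F_d$ and $h_d$.
\end{lem}

\section{Main Results} \label{sec:main}

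\begin{thm} \label{thm:main}
For any noise as in Definition \ref{defn:noise} and any $\omega>0$,
\[
\lim_{N\to\infty}\err_N^*(\omega)=\erfc(E_\omega/4).
\]
In the regular case, $E_\omega>0$ is given by
\begin{equation} \label{eq:E}
E_\omega^2=-\log(1-\omega F)+(2F_d-F)\,\omega+\left(\frac G4-\frac{F^2}{2}-\frac{(1-\omega F)J_+^2}{4F}\right)\omega^2 .
\end{equation}
In every other case, $E_\omega=\infty$.
\end{thm}

When $J\leq0$, formula \eqref{eq:E} agrees with the one in \cite{CLL,CHL1,CHL2}. The theorem follows from an upper bound and a lower bound, which we now describe.

For a symmetric matrix $X$ with zero diagonal, define the signed cycle and path counts
\[
\Cyc_k(X)=\frac1{2k}\sum_{i_1,\dots,i_k}X_{i_1i_2}X_{i_2i_3}\cdots X_{i_ki_1},\qquad
\Path_k(X)=\frac1{2\sqrt N}\sum_{i_0,\dots,i_k}X_{i_0i_1}\cdots X_{i_{k-1}i_k},
\]
where both sums run over distinct indices. The \emph{parameters} of our statistic are three centered functions $f,g,f_d\in\caB$, a number $b\geq0$, and an integer $L\geq3$. With $X_{ij}=f(Y_{ij})/\sqrt N$ for $i\neq j$, the statistic is
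\begin{equation} \label{eq:T}
T(Y)=\sum_{k=3}^L\Cyc_k(X)+b\sum_{k=2}^L\Path_k(X)+\frac1N\sum_{i<j}g(Y_{ij})+\frac1{\sqrt N}\sum_if_d(Y_{ii}).
\end{equation}
Put $v=\E f^2$ and $\theta=\sqrt\omega\,\E f'$, and define
\begin{equation} \label{eq:mV}
\begin{gathered}
m=\sum_{k=3}^L\frac{\theta^k}{2k}+\frac\omega4\E g''+\sqrt\omega\,\E f_d',\qquad
\gamma=\frac b2\sum_{k=2}^L\theta^k+\frac{\sqrt\omega}{2}\E g',\\
V=\sum_{k=3}^L\frac{v^k}{2k}+\frac{b^2}{2}\sum_{k=2}^Lv^k+\frac12\E g^2+\E f_d^2 .
\end{gathered}
\end{equation}
We will see that $T\Rightarrow\caN(0,V)$ under $\bsH_0$, and that a delocalized spike shifts $T$ by about $m+\gamma B(\bsx)$, where
\[
B(\bsx)=N^{-1/2}\Big(\sum_ix_i\Big)^2 .
\]
The test is given in Algorithm \ref{alg:test}.

\begin{algorithm}[h]
\caption{Test for an arbitrary spike} \label{alg:test}
\KwData{$Y$, $\omega$, the noise laws, parameters $(f,g,f_d,b,L)$ and $\eta$}
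run the test for localized spikes of Theorem \ref{thm:local} with parameter $\eta$\;
compute $T$ from \eqref{eq:T} and $m$ from \eqref{eq:mV}\;
\eIf{the first test rejects, or $T>m/2$}{reject $\bsH_0$\;}{accept $\bsH_0$\;}
\end{algorithm}

\begin{thm} \label{thm:test}
For any noise as in Definition \ref{defn:noise} and any $\omega,\varepsilon>0$, the parameters and $\eta$ can be chosen, independently of $N$, so that the following hold.
\begin{enumerate}
\item[(i)] The test $\psi$ of Algorithm \ref{alg:test} runs in polynomial time, and
\[
\limsup_{N\to\infty}\err(\psi;\Sph)\leq\erfc(E_\omega/4)+\varepsilon.
\]
\item[(ii)] There is a randomized test with running time $O(N^3)$ that satisfies the same bound with $\caD_\eta$ in place of $\Sph$.
\end{enumerate}
\end{thm}

For the lower bound, fix $b\geq0$. Let $\caX_b$ be the prior under which the $\sqrt Nx_i$ are i.i.d.\ signs with mean $\sqrt b\,N^{-1/4}$. In the regular case, write $\beta=\omega F$ and
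\begin{equation} \label{eq:sigma}
\sigma_b^2=\sigma_0^2-\frac{\omega^{3/2}J}{2}\,b+\frac{\beta}{2(1-\beta)}\,b^2,\qquad
\sigma_0^2=\sum_{k\geq3}\frac{\beta^k}{2k}+\frac{\omega^2G}{8}+\omega F_d .
\end{equation}

\begin{thm} \label{thm:prior}
In the regular case, the error of the LR test for the prior $\caX_b$ converges to $\erfc\big(\sigma_b/(2\sqrt2)\big)$.
\end{thm}

Theorems \ref{thm:test} and \ref{thm:prior} are proved in Section \ref{sec:CLT}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:test} gives the upper bound, which is all that is needed if $E_\omega=\infty$. In the regular case, $\err_N^*(\omega)$ is at least the error of the LR test for any prior on $\Sph$. The minimum of \eqref{eq:sigma} over $b\geq0$ is attained at
\begin{equation} \label{eq:bstar}
b_*=\frac{\sqrt\omega\,(1-\beta)J_+}{2F},\qquad\text{where}\qquad
\sigma_{b_*}^2=\sigma_0^2-\frac{\omega^2(1-\beta)J_+^2}{8F}=\frac{E_\omega^2}{2}.
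\end{equation}
Theorem \ref{thm:prior} with $b=b_*$ gives the lower bound.
\end{proof}

The role of $J$ can be seen from a single entry. Under $\caX_b$, the density of $Y_{12}$ is approximately $p+N^{-1}(\frac\omega2p''-b\sqrt\omega\,p')$. If $J>0$, the bias cancels part of the first perturbation, and this effect is linear in $b$. The bias also makes the spike visible to paths of every length, but that effect is quadratic in $b$. A small bias therefore makes detection harder.

\begin{rem}[Comparison with \eqref{eq:CL}]
Suppose that both laws are centered, with $\E\xi^2=1$, $\E\xi^4=w_4\in(1,\infty)$, and $\E\xi_d^2=w_2>0$. In the regular case,
\[
E_\omega^2\geq2\omega F_d+\frac{\omega^2}{4}\Big(G-\frac{J^2}{F}\Big)+\sum_{k\geq3}\frac{(\omega F)^k}{k}.
\]
By the Cram\'er--Rao inequality, $F\geq1$ and $F_d\geq1/w_2$, with equality only for Gaussian laws. The function $h_2+(J/F)h$ has second moment $G-J^2/F$. By Lemma \ref{lem:var} and truncation, its covariance with $\xi^2$ is $2$, so $G-J^2/F\geq4/(w_4-1)$. Hence $\erfc(E_\omega/4)$ is strictly smaller than \eqref{eq:CL} unless both laws are Gaussian, in which case the two are equal. Like the transformed tests of \cite{CL,CHL2}, our test uses the noise laws and identically distributed entries. The test behind \eqref{eq:CL} uses only $w_2$ and $w_4$.
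\end{rem}

\begin{rem}[The diagonal] \label{rem:diag}
Theorem \ref{thm:main} fails without a tail condition on $\caP_d$. Let $p_d(y)$ be proportional to $(1+y^2)^{-3/4}$, and let $\bsx$ be a uniformly chosen coordinate vector. The variance of the LR under $\bsH_0$ is at most $N^{-1}\int p_d(y-\sqrt{\omega N})^2/p_d(y)\,\dd y=O(N^{-1/4})$. Thus $\err_N^*(\omega)\to1$ for every $\omega$.
\end{rem}

\section{Test for Localized Spikes} \label{sec:local}

In this section we show that spikes outside $\caD_\eta$ can be detected reliably at any SNR.

\begin{thm} \label{thm:local}
For any noise as in Definition \ref{defn:noise}, any $\omega>0$, and any $\eta\in(0,1)$, there are an integer $t$ and a test $\psi$ with running time $O(N^{t+4})$ such that $\err(\psi;\Sph\setminus\caD_\eta)\to0$.
\end{thm}

We use two standard bounds. If $S$ is a sum of independent Bernoulli variables, then $\E e^S\leq e^{2\E S}$, so
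\begin{equation} \label{eq:chernoff}
\p(S>2\E S+y)\leq e^{-y}.
\end{equation}
Let $Z$ be a symmetric $n\times n$ matrix whose entries on and above the diagonal are independent, centered, and bounded by $1$. By \cite[Corollary 4.4.8]{Ver}, there is an absolute constant $C_0\geq1$ such that
\begin{equation} \label{eq:norm}
\p\big(\|Z\|>C_0(\sqrt n+y)\big)\leq4e^{-y^2}\qquad(y>0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:local}]
\emph{Step 1: scales.} Let $j_0=\lfloor\log_2(\sqrt\omega\,\eta^2)\rfloor$. For $j\geq j_0$, set
\[
S_j=\{i:2^j\leq s_{ii}<2^{j+1}\},\qquad K_j=2^{-j}\sqrt N.
\]
If $i,i'\in S_j$, then $2^j\leq|s_{ii'}|<2^{j+1}$. Every $i$ with $|x_i|>\eta N^{-1/4}$ lies in one of these sets. Hence, for $\bsx\notin\caD_\eta$,
\begin{equation} \label{eq:mass}
\sum_{j\geq j_0}\frac{|S_j|}{K_j}>\zeta:=\frac{\sqrt\omega\,\eta^2}{2}.
\end{equation}

Since $\E\xi_d^2<\infty$, there is a sequence $\delta_N\to0$ with $\delta_N\sqrt N\to\infty$ and $N\p(|\xi_d|>\delta_N\sqrt N)\to0$. The test first rejects if $\max_i|Y_{ii}|>\delta_N\sqrt N$. This happens with probability $o(1)$ under $\bsH_0$, and with probability $1-o(1)$ if some $s_{ii}\geq2\delta_N\sqrt N$. We may thus assume that $S_j$ is empty unless $j$ belongs to
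\[
\caJ=\{j\geq j_0:K_j>1/(2\delta_N)\}.
\]
The $K_j$ form a geometric sequence, so $\sum_{j\in\caJ}K_j^{-1/2}\to0$.

\emph{Step 2: a function and a threshold for each scale.} We construct a constant $c\in(0,1)$, functions $\chi_j:\R\to[0,1]$, and numbers $r_j\geq0$ such that
\begin{equation} \label{eq:gap}
\E\chi_j(\xi+s)\geq\E\chi_j(\xi)+2c,\qquad\p(|\xi_d+s|\geq r_j)\geq\tfrac12\qquad(2^j\leq|s|\leq2^{j+1}),
\end{equation}
and such that $q_j=\E\chi_j(\xi)$ and $a_j=4^j\p(|\xi_d|\geq r_j)$ are summable over $j\geq j_0$.

Choose $j_1\geq j_0$ so that $\caP$ and $\caP_d$ both give mass at least $3/4$ to $(-2^{j_1-1},2^{j_1-1})$. For $j\geq j_1$, let $r_j=2^{j-1}$ and let $\chi_j$ be the indicator of $\{2^{j-1}\leq|y|\leq2^{j+2}\}$. Then \eqref{eq:gap} holds for any $c\leq1/4$. The $q_j$ are summable because these sets have bounded overlap, and the $a_j$ are summable because $\E\xi_d^2<\infty$.

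For the finitely many $j_0\leq j<j_1$, let $r_j=0$ and $\chi_j(y)=1-\E e^{-(y-\xi)^2/2}$. If $\widehat\caP$ denotes the characteristic function of $\caP$, then
\[
\E\chi_j(\xi+s)-\E\chi_j(\xi)=\frac1{\sqrt{2\pi}}\int|\widehat\caP(z)|^2(1-\cos sz)\,e^{-z^2/2}\,\dd z .
\]
This is continuous in $s$ and positive for $s\neq0$. It is therefore bounded below by a positive constant on $2^{j_0}\leq|s|\leq2^{j_1}$, which completes the construction.

\emph{Step 3: the test.} Let $t$ be an integer, to be chosen below. For $j\in\caJ$, let $\caV_j=\{i:|Y_{ii}|\geq r_j\}$. For each $I\subset\caV_j$ with $|I|=t$, let
\[
\caU_{j,I}=\Big\{i\in\caV_j\setminus I:\frac1t\sum_{l\in I}\chi_j(Y_{li})\geq q_j+c\Big\}.
\]
Let $Z_{j,I}$ be the matrix indexed by $\caU_{j,I}$ with zero diagonal and off-diagonal entries $\chi_j(Y_{ii'})-q_j$. The test rejects if, for some $j$ and $I$, the largest eigenvalue of $Z_{j,I}$ exceeds
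\[
\Theta_j=C_0\big(2\sqrt{\pi_ja_j}\,K_j+3\sqrt{K_j}\big),\qquad\text{where }\pi_j=\min\{e^{-2c^2t},q_j/c\}.
\]
There are $O(N^t\log N)$ pairs $(j,I)$. Each requires one check of positive semidefiniteness, which takes time $O(N^3)$.

By dominated convergence, $\sum_j\pi_j\to0$ as $t\to\infty$. By the Cauchy--Schwarz inequality, $\sum_j\sqrt{\pi_ja_j}\to0$ as well. We fix $t$ so large that $e^{-2c^2t}\leq1/2$ and, for all large $N$,
\begin{equation} \label{eq:budget}
\sum_{j\in\caJ}\frac{\Theta_j}{K_j}\leq\frac{c\,\zeta}{20}.
\end{equation}

\emph{Step 4: the Type-I error.} Under $\bsH_0$ we have $\E|\caV_j|=a_jK_j^2$. By \eqref{eq:chernoff}, $|\caV_j|\leq n_j:=2a_jK_j^2+K_j$ except with probability $e^{-K_j}$. Condition on a diagonal for which this holds, and fix $I$. The elements of $\caV_j\setminus I$ enter $\caU_{j,I}$ independently. By the inequalities of Hoeffding and Markov, each does so with probability at most $\pi_j$. Hence, except with probability $e^{-K_j}$,
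\[
|\caU_{j,I}|\leq2\pi_jn_j+K_j\leq4\pi_ja_jK_j^2+3K_j .
\]
Now condition also on the rows indexed by $I$. This determines $\caU_{j,I}$ and leaves the entries of $Z_{j,I}$ independent and centered. On the event just described, \eqref{eq:norm} with $y=\sqrt{K_j}$ gives $\|Z_{j,I}\|\leq\Theta_j$ except with probability $4e^{-K_j}$. Since $n_j=O(K_j^2)$, the probability that Step 3 rejects is at most $\sum_{j\in\caJ}(1+5n_j^t)e^{-K_j}=o(1)$.

\emph{Step 5: the Type-II error.} By \eqref{eq:mass} and \eqref{eq:budget}, there is $j\in\caJ$, depending only on $\bsx$, with $k:=|S_j|>20\Theta_j/c$. In particular, $k\geq(2\delta_N)^{-1/2}\to\infty$. By Hoeffding's inequality, each of the next three conclusions holds with probability $1-o(1)$, uniformly in $\bsx$.

First, \eqref{eq:gap} gives $|S_j\cap\caV_j|\geq k/3+t$. Condition on the diagonal, and let $I$ consist of the first $t$ elements of $S_j\cap\caV_j$. Second, the other elements of $S_j\cap\caV_j$ enter $\caU_{j,I}$ independently, each with probability at least $1-e^{-2c^2t}\geq1/2$. So $S=S_j\cap\caU_{j,I}$ has at least $k/10$ elements. Third, given also the rows indexed by $I$, the entries of $Z_{j,I}$ above the diagonal of $S\times S$ are independent, bounded by $1$, and have mean at least $2c$. So their average is at least $c$.

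The Rayleigh quotient of $Z_{j,I}$ at the indicator vector of $S$ is then at least $c(|S|-1)\geq ck/20>\Theta_j$, and the test rejects.
\end{proof}

The exponent in Theorem \ref{thm:test}(i) depends on $\omega$ and $\varepsilon$ through $t$. The next result, proved in Appendix \ref{app:clique}, shows what removing this dependence would imply.

\begin{prop} \label{prop:clique}
Let $\caP=\caP_d$ have density $\frac12e^{-|y|}$, so that $G=\infty$ and $E_\omega=\infty$ for all $\omega$. Suppose that there is $\tau\geq2$ such that, for all $\omega,\varepsilon>0$, some test $\psi$ with running time $O(N^\tau)$ has $\limsup_N\err(\psi;\Sph)\leq\varepsilon$. Then, for all $a,\varepsilon>0$, a clique of size $\lceil a\sqrt n\rceil$ planted at random in the graph $G(n,1/2)$ can be detected in randomized time $O(n^\tau)$ with limiting error at most $\varepsilon$.
\end{prop}

The exponent of the algorithm in \cite{AKS} grows like $\log(1/a)$. With a bounded exponent, one could let $a\to0$ slowly and detect cliques of size $o(\sqrt n)$ in polynomial time. This would contradict the planted clique conjecture for non-uniform algorithms.

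\section{Examples} \label{sec:ex}

In the following examples, $\caP_d=\caP$.

\subsection{Symmetric noise}

For the density $p(y)=1/(2\cosh(\pi y/2))$ studied in \cite{CL}, we have $F=\pi^2/8$, $G=2F^2$, and $J=0$. Thus $E_\omega^2=-\log(1-\omega F)+\omega F$ for $\omega F<1$. This is the value obtained in \cite{CL} for delocalized spikes. By Theorem \ref{thm:main}, the same error can be guaranteed for all spikes at once.

\subsection{Skewed noise}

Let $p(y)=\exp(-y-e^{-y})$ be the Gumbel density. Then $W=e^{-\xi}$ is a standard exponential variable, $h=1-W$, and $h_2=W^2-3W+1$. Hence $F=1$, $G=5$, and $J=1$, and for $\omega<1$,
\[
E_\omega^2=-\log(1-\omega)+\omega+\frac{3\omega^2}{4}-\frac{\omega^2(1-\omega)}{4}.
\]
The prior $\caX_{b_*}$ with $b_*=\sqrt\omega(1-\omega)/2$ is strictly harder than the Rademacher prior. For the reflected density $p(-y)$ we have $J=-1$, and the last term is absent. So the minimax errors for the signals $\sqrt\omega\,\bsx\bsx^T$ and $-\sqrt\omega\,\bsx\bsx^T$ are different.

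\subsection{Non-smooth noise}

For the Laplace density $\frac12e^{-|y|}$ we have $F=1$ but $G=\infty$. Every spike can therefore be detected reliably at every $\omega>0$, although $1/F=1$. The same conclusion holds for the uniform law and for every law without a density, where $F=\infty$.

\section{Central Limit Theorems} \label{sec:CLT}

We now state two results on the statistic $T$. We then deduce Theorems \ref{thm:test} and \ref{thm:prior} from them, and prove them last. The first is a standard CLT for subgraph counts.

\begin{thm} \label{thm:null}
Let $f\in\caB$, $g\in L^2(\caP)$, and $f_d\in L^2(\caP_d)$ be centered. Under $\bsH_0$, the variables
\[
\Cyc_k(X)\ \ (3\leq k\leq L),\qquad\Path_k(X)\ \ (2\leq k\leq L),\qquad\frac1N\sum_{i<j}g(Y_{ij}),\qquad\frac1{\sqrt N}\sum_if_d(Y_{ii})
\]
converge jointly to independent centered Gaussians with variances $v^k/(2k)$, $v^k/2$, $\E g^2/2$, and $\E f_d^2$, respectively. In particular, $T(\Xi)\Rightarrow\caN(0,V)$.
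\end{thm}

The second compares the statistic with and without the spike, for the same noise.

\begin{thm} \label{thm:alt}
Fix the parameters $(f,g,f_d,b,L)$. There are $C>0$ and $\eta_0\in(0,1/2]$ with the following property. If $N^{-1/4}\leq\eta\leq\eta_0$ and $\bsx\in\caD_\eta$, then there is a number $\Delta(\bsx)$ with $0\leq\Delta(\bsx)\leq C\sqrt N\sum_ix_i^4$ such that
\[
T\big(\Xi+\sqrt{\omega N}\bsx\bsx^T\big)=T(\Xi)+m+\gamma B(\bsx)+\frac b2\Delta(\bsx)+R,\qquad
\|R\|_{L^2}\leq C\eta\big(1+bB(\bsx)+b\Delta(\bsx)\big).
\]
\end{thm}

Neither $B$ nor $\Delta$ need be bounded on $\caD_\eta$. What we use is that both are non-negative.

\subsection{Proof of Theorem \ref{thm:test}} \label{sec:upper}

Call the parameters \emph{good} if $m>0$ and either $\gamma>0$ or $b=\gamma=0$. For good parameters, $D=\gamma B+\frac b2\Delta$ is non-negative and $b(B+\Delta)\leq CD$. By Theorem \ref{thm:alt} and Chebyshev's inequality, $|R|\leq\sqrt\eta\,(1+D)$ with probability at least $1-C\eta$. On this event, $T(Y)\geq T(\Xi)+m-\sqrt\eta$. By Theorem \ref{thm:null}, the test $\psi_T$ that rejects when $T>m/2$ satisfies
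\begin{equation} \label{eq:flat}
\limsup_{\eta\to0}\,\limsup_{N\to\infty}\,\err(\psi_T;\caD_\eta)\leq\erfc\Big(\frac{m}{2\sqrt{2V}}\Big).
\end{equation}
We show that good parameters bring the right side arbitrarily close to $\erfc(E_\omega/4)$.

\emph{The regular case.} Fix $b\geq0$. Let $L\to\infty$, and take centered functions in $\caB$ with
\begin{equation} \label{eq:ideal}
f\to\sqrt\omega\,h,\qquad g\to b\sqrt\omega\,h+\frac\omega2h_2,\qquad f_d\to\sqrt\omega\,h_d\qquad\text{in }L^2 .
\end{equation}
By Lemma \ref{lem:var}, we have $v,\theta\to\beta$, $\E g'\to b\sqrt\omega F-\omega J/2$, and $\E g''\to-b\sqrt\omega J+\omega G/2$. Therefore
\begin{equation} \label{eq:limits}
m\to\sigma_0^2-\frac{\omega^{3/2}J}{4}\,b,\qquad
\gamma\to\frac{\beta\,b}{2(1-\beta)}-\frac{\omega^{3/2}J}{4},\qquad
V\to\sigma_b^2,\qquad m+\gamma b\to\sigma_b^2 .
\end{equation}
The limit of $\gamma$ is positive for $b>b_*$. As $b\downarrow b_*$, the limits of $m$ and $V$ both tend to $E_\omega^2/2$, by \eqref{eq:bstar}. Thus $m/(2\sqrt{2V})$ approaches $E_\omega/4$ along good parameters.

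In the other cases we take $b=\gamma=0$ and make $m/\sqrt V$ arbitrarily large. Functions that are not mentioned are zero.

\emph{The case $\omega F\geq1$, including $F=\infty$.} For $0<\alpha<1$, Lemma \ref{lem:var} gives a centered $f_0\in\caB$ with $\E f_0^2\leq1$ and $\sqrt\omega\,\E f_0'=\sqrt\alpha$. For $f=\sqrt\alpha f_0$ we get $v\leq\theta=\alpha$, so $m^2/V\geq\sum_{k=3}^L\alpha^k/(2k)$. This diverges as $\alpha\to1$ and $L\to\infty$.

\emph{The case $F_d=\infty$.} Take a centered $f_d$ with $\E f_d^2\leq1$ and $\E f_d'$ arbitrarily large.

\emph{The case $F<\infty$ and $G=\infty$.} Fix a centered $g_0\in\caB$ with $\E g_0'=1$. Take a centered $g_1\in\caB$ with $\E g_1^2\leq1$ and $\E g_1''$ arbitrarily large, and let $g=g_1-(\E g_1')g_0$. Then $\gamma=0$. Since $|\E g_1'|\leq\sqrt F$, the variance $V$ stays bounded while $m$ is arbitrarily large.

Given $\varepsilon$, we now choose the parameters and then $\eta$ so that $\limsup_N\err(\psi_T;\caD_\eta)\leq\erfc(E_\omega/4)+\varepsilon$. By Theorem \ref{thm:local}, the first step of Algorithm \ref{alg:test} adds $o(1)$ to the Type-I error and detects all remaining spikes with probability $1-o(1)$. Direct evaluation of $T$ takes time $O(N^{L+1})$. This proves (i).

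For (ii), Appendix \ref{app:color} gives a randomized statistic $\widehat T$, computable in time $O(N^3)$ for fixed $\eta$, such that
\begin{equation} \label{eq:color}
\|\widehat T-T\|_{L^2}\leq C\eta\ \text{ under }\p_0,\qquad
\|\widehat T-T\|_{L^2}\leq C\eta(1+bB+b\Delta)\ \text{ under }\p_{\bsx},\ \bsx\in\caD_\eta.
\end{equation}
This error has the same form as the bound on $R$, so \eqref{eq:flat} also holds with $\widehat T$ in place of $T$. \qed

\subsection{Proof of Theorem \ref{thm:prior}}

Let $\p_1$ be the law of $Y$ under the prior $\caX_b$. Under this prior, $B(\bsx)\to b$ in probability, $\sum_ix_i^4=1/N$, and $\bsx\in\caD_\eta$ with $\eta=N^{-1/4}$. Theorems \ref{thm:null} and \ref{thm:alt} show that, for any parameters,
\begin{equation} \label{eq:underprior}
T\Rightarrow\caN(m+\gamma b,V)\quad\text{under }\p_1 .
\end{equation}
Thresholding $T$ at $(m+\gamma b)/2$ and using \eqref{eq:limits} gives the upper bound on the LR error.

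For the lower bound we cannot use the second moment of the LR, since $\p_1$ need not even be absolutely continuous with respect to $\p_0$. We compare both laws with a third one. Let
\[
\delta=\sqrt{\omega/N},\qquad p_\pm=p(\cdot\mp\delta),\qquad\bar p_\delta=\tfrac12(p_++p_-).
\]
Under $\Q$, let the entries be independent, with density $\bar p_\delta$ above the diagonal and $p_d(\cdot-\delta)$ on it.

\emph{Step 1: $\Q$ against $\p_0$.} We need the following expansions, which are proved in Appendix \ref{app:info}.

\begin{lem} \label{lem:dqm}
If $F$, $G$, and $F_d$ are finite, then in $L^2(\R)$, as $\delta\to0$,
\[
\delta^{-2}\big(\sqrt{\bar p_\delta}-\sqrt p\big)\to\tfrac14h_2\sqrt p,\qquad
\delta^{-1}\big(\sqrt{p_d(\cdot-\delta)}-\sqrt{p_d}\big)\to\tfrac12h_d\sqrt{p_d}.
\]
Moreover, $\int(\sqrt{p_+}-\sqrt{p_-})^2\leq\delta^2F$.
\end{lem}

We recall Le Cam's expansion \cite[Lemma 3.10.11]{VW}. Suppose that densities $q_n$ and $q$ satisfy $\sqrt n(\sqrt{q_n}-\sqrt q)\to\frac12\varphi\sqrt q$ in $L^2$. Then, for $y_1,\dots,y_n$ i.i.d.\ with density $q$,
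\[
\sum_{i=1}^n\log\frac{q_n(y_i)}{q(y_i)}=\frac1{\sqrt n}\sum_{i=1}^n\varphi(y_i)-\frac12\int\varphi^2q+o_{\p}(1).
\]
We apply it to the $\binom N2$ off-diagonal entries and to the $N$ diagonal entries. Under $\p_0$, the logarithm $\ell$ of the ratio of the densities of $\Q$ and $\p_0$ then satisfies
\begin{equation} \label{eq:LAN}
\ell=\frac{\omega}{2N}\sum_{i<j}h_2(Y_{ij})+\sqrt{\frac\omega N}\sum_ih_d(Y_{ii})-\frac{\varsigma^2}{2}+o_{\p}(1),\qquad
\varsigma^2=\frac{\omega^2G}{8}+\omega F_d .
\end{equation}

\emph{Step 2: $\p_1$ against $\Q$.} Let $\phi=(p_+-p_-)/(p_++p_-)$, so that $p_\pm=(1\pm\phi)\bar p_\delta$. Then
\[
\Lambda:=\frac{\dd\p_1}{\dd\Q}=\E_{\bsx\sim\caX_b}\prod_{i<j}\big(1+Nx_ix_j\phi(Y_{ij})\big).
\]
We have $\int\phi\,\bar p_\delta=0$ and
\[
\nu:=\int\phi^2\bar p_\delta=\int\frac{(p_+-p_-)^2}{2(p_++p_-)}\leq\int(\sqrt{p_+}-\sqrt{p_-})^2\leq\frac\beta N .
\]
Hence $\E_\Q\Lambda^2=\E\prod_{i<j}(1+\nu\tau_i\tau_j)$, where the $\tau_i$ are i.i.d.\ signs with mean $b/\sqrt N$. This is a polynomial in $\nu$ with non-negative coefficients, so we may replace $\nu$ by $\beta/N$ in an upper bound. Let $S=N^{-1/2}\sum_i\tau_i$. The identity $1\pm\nu=\sqrt{1-\nu^2}\,e^{\pm\artanh\nu}$ gives
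\[
\E_\Q\Lambda^2\leq\Big(1-\frac{\beta^2}{N^2}\Big)^{N(N-1)/4}\,\E\exp\Big(\frac N2\artanh\Big(\frac\beta N\Big)(S^2-1)\Big).
\]
Here $S\Rightarrow\caN(b,1)$ and $\p(|S-b|>y)\leq2e^{-y^2/2}$. Since $\beta<1$, the exponentials are uniformly integrable for large $N$. Evaluating the Gaussian integral, we obtain
\begin{equation} \label{eq:second}
\limsup_{N\to\infty}\E_\Q\Lambda^2\leq e^\rho,\qquad\rho=\sum_{k\geq3}\frac{\beta^k}{2k}+\frac{\beta\,b^2}{2(1-\beta)} .
\end{equation}

\emph{Step 3: cycles and paths exhaust the second moment.} This step follows the principle of small subgraph conditioning \cite{Jan}; see also \cite{MW}. Take a centered $f\in\caB$ close to $\sqrt\omega\,h$ in $L^2(\caP)$. After multiplying it by $\theta/v$, which is close to $1$, we may assume that $v=\theta$. Let $T$ have the parameters $(f,bf,0,b,L)$. By \eqref{eq:mV} and Lemma \ref{lem:var},
\[
V=\sum_{k=3}^L\frac{\theta^k}{2k}+\frac{b^2}{2}\sum_{k=1}^L\theta^k,\qquad m+\gamma b=V+\kappa,\qquad\kappa:=\frac{\omega b}{4}\E[fh_2].
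\]
Apply Theorem \ref{thm:null} to linear combinations of $T$ and \eqref{eq:LAN}. Under $\p_0$, the pair $(T,\ell)$ has a Gaussian limit with means $(0,-\varsigma^2/2)$, variances $(V,\varsigma^2)$, and covariance $\kappa$. By Le Cam's third lemma \cite[Example 6.7]{vdV}, it has a Gaussian limit under $\Q$ with the same covariance matrix and with means $(\kappa,\varsigma^2/2)$.

Pass to a subsequence along which the LR error tends to its lower limit and $(T,\ell,\Lambda)\Rightarrow(T_\infty,\ell_\infty,\Lambda_\infty)$ under $\Q$. By \eqref{eq:second}, $\Lambda$ is uniformly integrable and $\E\Lambda_\infty^2\leq e^\rho$. So $\E[\Lambda_\infty\Psi(T_\infty)]=\lim\E_{\p_1}\Psi(T)$ for every bounded continuous $\Psi$. Since $T_\infty\sim\caN(\kappa,V)$, while $T\Rightarrow\caN(\kappa+V,V)$ under $\p_1$ by \eqref{eq:underprior}, we find
\[
\Lambda':=\E[\Lambda_\infty\mid T_\infty]=e^{T_\infty-\kappa-V/2},\qquad\E(\Lambda_\infty-\Lambda')^2\leq e^\rho-e^V .
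\]

The error of any test of $\p_0$ against $\p_1$ is at least $\E_\Q\min(e^{-\ell},\Lambda)$. By Fatou's lemma, the lower limit of the LR error is therefore at least
\[
\E\min(e^{-\ell_\infty},\Lambda')-\sqrt{e^\rho-e^V}
=\erfc\bigg(\frac{\sqrt{V+2\kappa+\varsigma^2}}{2\sqrt2}\bigg)-\sqrt{e^\rho-e^V}.
\]
For the equality, tilt the limiting law by the density $e^{-\ell_\infty}$. Under the tilted law, $\Lambda'e^{\ell_\infty}$ is log-normal with mean one, and its logarithm has variance $V+2\kappa+\varsigma^2$.

Finally, let $f\to\sqrt\omega\,h$ and $L\to\infty$. Then $V\to\rho$ and $2\kappa\to-\omega^{3/2}Jb/2$, so $V+2\kappa+\varsigma^2\to\sigma_b^2$. This proves the lower bound. \qed

\subsection{Proof of Theorem \ref{thm:null}}

The variances of the last two sums are at most $\E g^2$ and $\E f_d^2$. By approximation in $L^2$, we may thus assume that $g$ and $f_d$ are bounded.

Each variable is a sum over the copies, on the vertex set $\{1,\dots,N\}$, of a connected graph: a cycle, a path, an edge, or a loop. If the graph has $n$ vertices, the normalization is $N^{-n/2}$, and each copy contributes a product of bounded centered variables attached to its edges. In a joint moment, a tuple of copies has expectation zero unless each of its edges lies in at least two copies. In that case each vertex also lies in at least two copies. By the normalization, the tuples in which some vertex lies in three or more copies contribute $O(N^{-1/2})$.

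In the remaining tuples, two copies that share a vertex must share all their edges at that vertex. By connectedness they coincide. Hence the copies form identical pairs, and different pairs are vertex-disjoint. There are $(1+o(1))N^k/(2k)$ cycles and $(1+o(1))N^{k+1}/2$ paths with $k$ edges. The joint moments therefore converge to those given by Wick's formula with the stated variances. \qed

\subsection{Proof of Theorem \ref{thm:alt}} \label{sec:altproof}

We first compute the mean of $T(Y)$, and then bound the variance of $T(Y)-T(\Xi)$. Note that $\E T(\Xi)=0$.

Let $\bsy$ be obtained from $\bsx$ by setting to zero the coordinates with $|x_i|>\eta N^{-1/4}$. Then $\|\bsx-\bsy\|\leq\eta$ and $\|\bsx\|_\infty\leq\eta$. On the support of $\bsy$ we have $|s_{ij}|\leq\sqrt\omega\,\eta^2$. Hence
\begin{equation} \label{eq:small}
\sum_{i,j}x_i^2x_j^2\min(1,|s_{ij}|)+\sum_ix_i^2\min(1,s_{ii})+\sum_ix_i^4\leq C\eta^2 .
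\end{equation}
Let $A=\E X$, with $A_{ii}=0$. By Taylor's formula, for $i\neq j$,
\begin{equation} \label{eq:A}
|A_{ij}|\leq C|x_ix_j|,\qquad|A_{ij}-\theta x_ix_j|\leq C|x_ix_j|\min(1,|s_{ij}|).
\end{equation}
With \eqref{eq:small}, this gives $\|A-\theta\bsx\bsx^T\|_{\mathrm{HS}}\leq C\eta$.

\emph{Step 1: means of the cycles and of the entrywise sums.} By independence, $\E\Cyc_k(X)=\Cyc_k(A)$. The terms of $\Tr A^k$ with a repeated index sum to $O(\sum_ix_i^4)$. Thus
\begin{equation} \label{eq:mean1}
\E\Cyc_k(X)=\frac{\Tr A^k}{2k}+O(\eta^2)=\frac{\theta^k}{2k}+O(\eta).
\end{equation}
Next, $\E g(\xi+s)=s\E g'+\frac12s^2\E g''+O(s^2\min(1,|s|))$ and $\E f_d(\xi_d+s)=s\E f_d'+O(|s|\min(1,|s|))$. Using \eqref{eq:small} and $N^{-1/2}\leq\eta^2$, we get
\begin{equation} \label{eq:mean2}
\frac1N\sum_{i<j}\E g(Y_{ij})+\frac1{\sqrt N}\sum_i\E f_d(Y_{ii})
=\frac{\sqrt\omega}{2}B(\bsx)\,\E g'+\frac\omega4\E g''+\sqrt\omega\,\E f_d'+O(\eta^2).
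\end{equation}

\emph{Step 2: means of the paths.} Again $\E\Path_k(X)=\Path_k(A)$. Here we cannot replace $A$ by $\theta\bsx\bsx^T$ on the two end edges, so we keep the vector $\bsu=N^{-1/4}A\one$. By \eqref{eq:A}, for any set $I$ of at most $L$ indices,
\begin{equation} \label{eq:leaf}
\sum_{l\notin I}A_{li}=N^{1/4}u_i+O(|x_i|).
\end{equation}
Fix distinct inner indices $i_1,\dots,i_{k-1}$. The sum of $A_{i_0i_1}A_{i_{k-1}i_k}$ over the admissible $i_0$ and $i_k$ is
\[
\big(N^{1/4}u_{i_1}+O(|x_{i_1}|)\big)\big(N^{1/4}u_{i_{k-1}}+O(|x_{i_{k-1}}|)\big)+O(|x_{i_1}x_{i_{k-1}}|),
\]
where the last term accounts for $i_0=i_k$. The product over the inner edges equals $1$ if $k=2$. If $k\geq3$, it is $O(|x_{i_1}|x_{i_2}^2\cdots x_{i_{k-2}}^2|x_{i_{k-1}}|)$. By the Cauchy--Schwarz inequality, the error terms above contribute $O(N^{-1/4}\|\bsu\|+N^{-1/2})$ to $\Path_k(A)$. In the main term, allowing repeated inner indices costs $O(\|\bsx\|_\infty^2\|\bsu\|^2)$. With $U=1+\|\bsu\|^2$, it follows that $2\Path_k(A)=\langle\bsu,A^{k-2}\bsu\rangle+O(\eta U)$. Therefore
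\begin{equation} \label{eq:path}
2\Path_2(A)=\|\bsu\|^2+O(\eta U),\qquad2\Path_k(A)=\theta^{k-2}\langle\bsx,\bsu\rangle^2+O(\eta U)\quad(k\geq3).
\end{equation}

Let $\bar x=N^{-1/4}\sum_ix_i$, so that $B=\bar x^2$, and define
\[
\Delta=\|\bsu\|^2-\langle\bsx,\bsu\rangle^2\geq0 .
\]
Summing the second bound of \eqref{eq:A} over $j$ gives $u_i=\theta\bar xx_i+O(N^{1/4}x_i^2)$. Consequently $\Delta\leq\|\bsu-\theta\bar x\bsx\|^2\leq C\sqrt N\sum_ix_i^4$. Since $\|\bsy\|_\infty\leq\eta N^{-1/4}$, it also gives
\[
\langle\bsy,\bsu\rangle=\theta\bar x\|\bsy\|^2+O(\eta).
\]
As $\|\bsy\|^2\geq1-\eta^2\geq3/4$, we conclude first that $|\theta\bar x|\leq C\sqrt U$, and then that $\langle\bsx,\bsu\rangle=\theta\bar x+O(\eta\sqrt U)$. Hence $\langle\bsx,\bsu\rangle^2=\theta^2B+O(\eta U)$. In particular $U=1+\Delta+\theta^2B+O(\eta U)$, so for $\eta_0$ small enough,
\begin{equation} \label{eq:U}
U\leq C(1+B+\Delta).
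\end{equation}
Substituting into \eqref{eq:path}, we obtain
\[
\sum_{k=2}^L\E\Path_k(X)=\frac\Delta2+\frac B2\sum_{k=2}^L\theta^k+O(\eta U).
\]
Together with \eqref{eq:mean1}, \eqref{eq:mean2}, and \eqref{eq:U}, this shows that $|\E R|\leq C\eta(1+bB+b\Delta)$.

\emph{Step 3: fluctuations.} Since $g$ and $f_d$ are Lipschitz, the entrywise parts of $T(Y)-T(\Xi)$ have variance at most
\[
CN^{-2}\sum_{i<j}s_{ij}^2+CN^{-1}\sum_is_{ii}^2\leq C\eta^2 .
\]
For the cycles and paths, write $X=A+Z$, and let $Z^0_{ij}=f(\xi_{ij})/\sqrt N$. The pairs $(Z_{ij},Z^0_{ij})$, $i<j$, are independent and centered. Their components are $O(N^{-1/2})$, and $|Z_{ij}-Z_{ij}^0|\leq C|x_ix_j|$. Expand $\Cyc_k(A+Z)$ and $\Path_k(A+Z)$ into $2^k$ words by choosing the letter $A$ or $Z$ on each edge. The word containing only $A$ is the mean.

Consider the word containing only $Z$, and subtract the same word in $Z^0$. The contributions of different edge sets $\Gamma$ are orthogonal. By telescoping,
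\[
\E\Big(\prod_{e\in\Gamma}Z_e-\prod_{e\in\Gamma}Z_e^0\Big)^2\leq CN^{-(k-1)}\sum_{\{i,j\}\in\Gamma}x_i^2x_j^2 .
\]
An edge lies in $O(N^{k-2})$ cycles and in $O(N^{k-1})$ paths, and $\Path_k$ carries the factor $N^{-1/2}$. In both cases the difference has second moment $O(N^{-1})$.

Now consider a word containing both letters. Suppose that its $Z$-edges form $r\geq1$ maximal runs with $n$ edges in total. The runs have $2r$ endpoints and $n-r$ interior vertices. The word equals $\sum_{\bsj}c(\bsj)Z_{\bsj}$. Here $\bsj$ ranges over the injective labelings of these $n+r$ vertices, $Z_{\bsj}$ is the product over the $Z$-edges, and $c(\bsj)$ is the normalized sum, over the labels of the other vertices, of the product over the $A$-edges. Each edge set arises from $O(1)$ labelings. By orthogonality, the second moment of the word is at most
\[
CN^{-n}\sum_{\bsj}c(\bsj)^2 .
\]

We estimate this with $|A_{ij}|\leq C|x_ix_j|$. A vertex between two $A$-edges contributes $\sum_ix_i^2=1$ to the bound on $|c(\bsj)|$. An endpoint of a run that meets an $A$-edge contributes $|x_i|$, whose square sums to $1$. Each interior vertex of a run contributes a factor $N$ to $\sum_{\bsj}c(\bsj)^2$. For a cycle there are no other vertices, and the second moment is $O(N^{-r})$.

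For a path, each of the two end vertices contributes a further factor of at most $N$. Indeed, either it lies on a $Z$-edge and its label is free, or it lies on an $A$-edge and gives $(\sum_i|x_i|)^2\leq N$. With the normalization, the second moment is $O(N^{1-r})$. This suffices if $r\geq2$.

If $r=1$, one of the end edges carries the letter $A$, say the edge $i_0i_1$. We sum over $i_0$ before taking absolute values. By \eqref{eq:leaf}, the result is $O(w_{i_1})$, where $w_i=N^{1/4}|u_i|+|x_i|$. The vertices $i_0$ and $i_1$ now contribute $\sum_iw_i^2$ if $i_1$ is an endpoint of the run, and $(\sum_iw_i|x_i|)^2$ otherwise. Both are at most $2\sqrt N\,U$, and this replaces a factor $N$. The second moment is thus $O(N^{-1/2}U)$.

Since $N^{-1/4}\leq\eta$, these bounds give $\Var(R)^{1/2}\leq C\eta(1+bU)$. By \eqref{eq:U}, the proof is complete. \qed

\section{Conclusion and Future Works} \label{sec:conclusion}

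We determined the limiting minimax error for detecting an arbitrary rank-one spike in i.i.d.\ Wigner noise. It is positive exactly when $\omega F<1$ and both $G$ and $F_d$ are finite. In that case a flat spike with slightly biased or unbiased random signs is least favorable. The error can be approached to any fixed accuracy in polynomial time.

Two questions remain open. Proposition \ref{prop:clique} concerns an exponent that is uniform in both $\omega$ and $\varepsilon$. For a fixed non-Gaussian noise and a fixed $\omega$, we do not know in general whether one polynomial-time test attains the limit exactly over the whole sphere. We also do not know the weakest condition on the tail of $\caP_d$ under which Theorem \ref{thm:main} holds; it lies between finite variance and the example of Remark \ref{rem:diag}.

\appendix

\section{Proofs of Lemmas \ref{lem:var} and \ref{lem:dqm}} \label{app:info}

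\begin{proof}[Proof of Lemma \ref{lem:var}]
If $F<\infty$, then $p'\in L^1$ by the Cauchy--Schwarz inequality, so $p$ vanishes at infinity. If $G<\infty$, then $p''\in L^1$, so $p'$ has limits at $\pm\infty$. Since $p$ is integrable, both $p'$ and $p$ then vanish at infinity. Integration by parts gives $\E f'=\E[fh]$ in the first case and $\E f''=\E[fh_2]$ in the second. Taking $f=1$ shows that the scores are centered. As $\caB$ is dense in $L^2(\caP)$, the suprema equal $F$ and $G$ in these cases.

Conversely, suppose that the supremum involving the $k$-th derivative is finite, where $k\in\{1,2\}$. By homogeneity, $|\E f^{(k)}|\leq C\|f\|_{L^2(\caP)}$ on $\caB$. By the Riesz theorem, the $k$-th distributional derivative of $\caP$ is $\varphi\caP$ for some $\varphi\in L^2(\caP)$. This is a finite signed measure, so $\caP$ has a density $p$. Then $p^{(k)}=\varphi p\in L^1$. Hence $p^{(k-1)}$ has an absolutely continuous version, and $\int(p^{(k)})^2/p=\E\varphi^2<\infty$.
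\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dqm}]
Let $u=\sqrt p$. Differentiating $\sqrt{p+\alpha}$ and letting $\alpha\downarrow0$ shows that $u$ has the weak derivative $u'=-\frac12h\sqrt p$, with $\|u'\|_2^2=F/4$. This gives the last claim. The same argument for $p_d$ gives the second limit.

For the first limit we use an inequality of Lions--Villani type \cite{LV}; see also \cite{Bob}. The function $p'$ is bounded, integrable, and vanishes at infinity. Integrating the derivative of $(p')^3/(p+\alpha)^2$, we get
\[
\int\frac{(p')^4}{(p+\alpha)^3}=\frac32\int\frac{(p')^2p''}{(p+\alpha)^2}\leq\frac32\,G^{1/2}\bigg(\int\frac{(p')^4}{(p+\alpha)^3}\bigg)^{1/2}.
\]
Thus $\int(p')^4/p^3\leq9G/4$. Let $w=p^{1/4}$. Regularizing by $\alpha$ again and using dominated convergence, we obtain the weak derivatives
\[
u''=\frac{p''}{2p^{1/2}}-\frac{(p')^2}{4p^{3/2}}\in L^2,\qquad w'=\frac{p'}{4p^{3/4}}\in L^4 .
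\]

Write $u_\pm=u(\cdot\mp\delta)$, $w_\pm=w(\cdot\mp\delta)$, and $\bar u=(u_++u_-)/2$. Then $\delta^{-2}(\bar u-u)\to u''/2$ in $L^2$. Since $\bar p_\delta-\bar u^2=(u_+-u_-)^2/4$,
\[
\sqrt{\bar p_\delta}-\bar u=r_\delta\,(w_+-w_-)^2,\qquad r_\delta=\frac{(w_++w_-)^2}{4(\sqrt{\bar p_\delta}+\bar u)} .
\]
We have $0\leq r_\delta\leq1/2$, and $r_\delta\to1/2$ pointwise on $\{p>0\}$. Also $\delta^{-2}(w_+-w_-)^2\to4(w')^2$ in $L^2$, and $w'=0$ on $\{p=0\}$. Therefore $\delta^{-2}(\sqrt{\bar p_\delta}-\bar u)\to2(w')^2$ in $L^2$. The two limits add up to $u''/2+2(w')^2=p''/(4\sqrt p)$, as claimed.
\end{proof}

\section{Computation of the test statistic} \label{app:color}

We prove \eqref{eq:color} by color coding \cite{AYZ}, which was applied to self-avoiding walks in spiked matrices in \cite{DHS}. We keep the notation of Section \ref{sec:altproof}. Under $\p_0$ we set $A=0$ and $U=1$.

Let $S$ be $\Cyc_k(X)$ or $\Path_k(X)$, and let $n$ be the number of vertices of the cycle or path. Color the indices independently and uniformly with $n$ colors. Let $\widehat S$ be $n^n/n!$ times the part of $S$ in which all indices have different colors. Then $\E[\widehat S\mid Y]=S$. For each of the $n!$ orders of the colors, the corresponding sum is the trace, or the sum of the entries, of a product of blocks of $X$. Hence $\widehat S$ can be computed in time $O(N^3)$.

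Fix the coloring and expand $\widehat S$ into words as before. Every word containing $Z$ has second moment $O(1)$. For the word containing only $Z$, this follows from orthogonality. For the others, it follows from the bounds $O(N^{-r})$ and $O(N^{1-r})$, which used only the absolute values of the $A_{ij}$.

For a cycle, the word containing only $A$ is $O(1)$ by \eqref{eq:A}. For a path, since $\|A\|\leq C$, its absolute value is at most $CN^{-1/2}\sum_l\|A\one_l\|^2$, where $\one_l$ is the indicator vector of the color $l$. Now
\[
A\one_l=N^{1/4}\bsu/n+A(\one_l-\one/n).
\]
The vector $\one_l-\one/n$ has independent, bounded, centered coordinates, so $\E\|A(\one_l-\one/n)\|^4\leq C\|A\|_{\mathrm{HS}}^4\leq C$. Thus $\|\widehat S\|_{L^2}\leq C$ for cycles, and $\|\widehat S\|_{L^2}\leq CU$ for paths.

Define $\widehat T$ by replacing each count $S$ in \eqref{eq:T} with the average of $\widehat S$ over $\lceil\eta^{-2}\rceil$ independent colorings. This average differs from $S$ by at most $\eta\|\widehat S\|_{L^2}$ in $L^2$. Hence $\|\widehat T-T\|_{L^2}\leq C\eta(1+bU)$, and \eqref{eq:color} follows from \eqref{eq:U}.

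\section{Proof of Proposition \ref{prop:clique}} \label{app:clique}

The reduction follows the approach of \cite{MaWu,BBH}; as in \cite{BBH}, the graph is embedded as a principal minor in order to produce the diagonal. Let $k=\lceil a\sqrt n\rceil$, $N=4n$, and $\omega=a^2/16$. Then $s=\sqrt{\omega N}/k\leq1/2$. For the Laplace density $p$, we thus have $q_+:=p(\cdot-s)\leq2p$, so $q_-:=2p-q_+$ is a density.

Given a graph on $n$ vertices, we build a symmetric $N\times N$ array of signs. Draw the diagonal signs independently and uniformly, and let $n_+$ be the number of plus signs among them. If $n_+\geq n$, map the vertices by a uniformly random injection to the indices with a plus sign. Label the images of edges by $+$ and those of non-edges by $-$. Draw all remaining signs independently and uniformly. Finally, sample each $Y_{ij}$, $i\leq j$, from $q_+$ or $q_-$ according to its sign. This takes time $O(n^2)$.

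If the graph is $G(n,1/2)$, all signs are independent and uniform, so $Y\sim\p_0$.

Suppose that a clique is planted and that $n_+\geq n$, and let $S$ be the image of the clique. Given the diagonal signs, $S$ is a uniform $k$-subset of the indices with a plus sign. The off-diagonal signs are $+$ inside $S$, and independent and uniform elsewhere. Compare this with the spiked model in which $S$ is a uniform $k$-subset of $\{1,\dots,N\}$ and $\bsx$ is $k^{-1/2}$ times its indicator vector. That model is generated by signs that are $+$ on $S\times S$, including the diagonal, and independent and uniform elsewhere. The two experiments differ only in the joint law of $S$ and the diagonal signs. The ratio of the first joint law to the second is
\[
2^{-k}\binom Nk\Big/\binom{n_+}{k}\leq\Big(\frac{N}{2(n_+-k)}\Big)^k .
\]
For fixed $K$ and large $N$, this is at most a constant $C(a,K)$ on the event $\{n_+\geq N/2-K\sqrt N\}$. In the first experiment this event has probability at least $1-e^{-2K^2}$. So a test with $\limsup_N\err(\psi;\Sph)\leq\varepsilon'$ detects the clique with limiting error at most $e^{-2K^2}+(1+C(a,K))\varepsilon'$. Choosing $K$ large and then $\varepsilon'$ small completes the proof. \qed

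\end{document}
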